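\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\eps{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\Ff{\widehat{f}}
\def\Fg{\widehat{g}}
\def\Fa{\widehat{a}}
\def\FE{\widehat{E}}
\def\Frho{\widehat{\rho}}
\def\Fmu{\widehat{\mu}}

\begin{document}

\title{The sharp threshold for plasma echoes\\ near stable Penrose data}
\author{Claude}
\date{Autonomous unpublished manuscript}
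\maketitle

\subsubsection*{Abstract}

Grenier, Nguyen and Rodnianski proved Landau damping for the Vlasov-Poisson system on $\TT\times\RR$ for sums of analytic waves of small amplitude $\eps$, with frequencies of order $K$ in space and $L$ in velocity, provided that $L\lesssim K$. We show that the right condition is $\eps L\lesssim K^2$. Under this condition we construct the whole cascade of echoes, and we also prove damping for data whose velocity frequencies are not tied to a lattice. Once $\eps L/K^2$ exceeds a constant, no decay estimate holds uniformly on their class of data, whatever the stable equilibrium: the electric field can return to a fixed size at arbitrarily late times. If the equilibrium is even and waves of zero spatial frequency are admitted, the class then contains stationary solutions with a nonzero field.

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

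Suppose that a stable homogeneous plasma is perturbed by waves of the form $\eps a(v)e^{iKkx+iL\eta v}$, with $k,\eta$ of order one and $L$ large. Two effects then compete with Landau damping.

\begin{itemize}
\item {\em Echoes.} Near its critical time $L\eta/(Kk)$, a wave changes the velocities of the particles by about $\eps/K^2$. This shifts the phases of the other waves by about $\eps L/K^2$ and creates new waves, whose fields appear later as echoes \cite{Gould}.

\item {\em Filaments.} Two waves of opposite spatial frequencies leave a ripple of frequency $L$ in the spatial average of the distribution. Such a ripple is never mixed away. If its amplitude is $\eps$, it changes the dispersion relation at the wave number $K$ by about $\eps L/K^2$.
\end{itemize}

Nonlinear Landau damping was established by Mouhot and Villani \cite{MV}, extended to Gevrey indices below $3$ in \cite{BMM,GNR1}, and obtained in the Gevrey-3 class by Ionescu, Pausader, Wang and Widmayer \cite{IPWW}. For a fixed Gevrey radius, these theorems cover the above waves only if $\eps$ is exponentially small in a power of $L$. Zillinger \cite{Z2} obtained radii depending on the amplitude, on finite time intervals. In the other direction, Bedrossian \cite{Bedrossian}, Zillinger \cite{Z1} and Luo \cite{Luo} constructed chains of echoes which make strong norms of the solution grow, and Lin and Zeng \cite{Lin} found undamped waves that are small in spaces of low regularity.

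Grenier, Nguyen and Rodnianski \cite{GNR} proved damping for sums of such waves with $\eps$ small independently of $K$ and $L$, under the restriction $L\le CK$. To our knowledge this restriction has not been relaxed since. In this paper we determine the range of validity of their theorem, up to a constant factor, in all three parameters $\eps$, $K$, $L$.

As in \cite{GNR}, we study the system
\beq\label{VP}
\partial_t f+v\partial_x f+E\partial_v f+E\partial_v\mu=0,\qquad \partial_xE=\rho=\int_\RR f\,dv
\eeq
on $\TT\times\RR$, where $\TT=\RR/2\pi\ZZ$ and $E$ has zero mean. All data $f^0$ are neutral, that is, $\Ff^0(0,0)=0$.\footnote{We write $\Fa(\xi)=\int a e^{-i\xi v}dv$, $\Ff(k,\xi)=\frac1{2\pi}\iint fe^{-ikx-i\xi v}dxdv$, and $\langle x_1,\dots,x_n\rangle=(1+\sum x_i^2)^{1/2}$.} The real function $\mu(v)$ satisfies the two hypotheses of \cite{GNR}:
\begin{itemize}
\item analyticity,
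\beq\label{reg-mu}
|\widehat{\langle v\rangle^2\mu}(\xi)|+|\Fmu(\xi)|\le C_0e^{-\theta_0|\xi|};
\eeq
\item Penrose stability,
\beq\label{Penrose}
\inf_{k\in\ZZ\setminus\{0\},\ \Re z\ge0}\Big|1+\int_0^\infty e^{-zt}\,t\,\Fmu(kt)\,dt\Big|\ge\kappa_0>0.
\eeq
\end{itemize}

Fix $\lambda_0>0$. For $K\in\NN^\star$, $L\ge1$ and $\eps>0$, let $\cD(K,L,\eps)$ be the set of data
\beq\label{data}
f^0=\sum_{(k,\eta)\in\ZZ^2}\eps f^0_{k,\eta}(v)e^{iKkx+iL\eta v},\qquad |\Ff^0_{k,\eta}(\xi)|\le e^{-2\lambda_0\langle k,\eta,\xi\rangle}.
\eeq
Let $\cD_0(K,L,\eps)$ be the subset for which $f^0_{0,\eta}=0$ for all $\eta$. This subset is the class considered in \cite{GNR}.

We assume throughout that $\lambda_0\le\lambda_*$, where $\lambda_*>0$ depends only on $\mu$ and is defined in Section \ref{sec-linear}. The proof in \cite{GNR} uses a restriction of the same kind, and the classes only grow as $\lambda_0$ decreases. We call a solution {\em analytic} if, on each bounded time interval, $|\Ff(t,k,\xi)|\le Ce^{-\lambda(|k|+|\xi|)}$ for some $C,\lambda>0$. Our first result is the following.

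\begin{theorem}\label{theo-echoes}
Assume \eqref{reg-mu}-\eqref{Penrose}. There are $c_0,C_1>0$, depending only on $\mu$ and $\lambda_0$, such that if
\beq\label{threshold}
\eps L\le c_0K^2,
\eeq
then \eqref{VP} has a unique global analytic solution for every datum in $\cD(K,L,\eps)$. It is given by the convergent series
\beq\label{series}
f(t,x,v)=\sum_{(k,\eta,p)\in\ZZ\times\ZZ\times\NN^\star}\eps^pf_{k,\eta,p}(t,v)e^{iKkx+i(L\eta-Kkt)v},
\eeq
whose coefficients satisfy, for all $t\ge0$,
\beq\label{bd-coef}
|\Ff_{k,\eta,p}(t,\xi)|\le C_1^p\Big(\frac{L}{K^2}\Big)^{p-1}e^{-\lambda_0\langle k,\eta,p,\xi\rangle}.
\eeq
Moreover,
\beq\label{bd-rho}
|\Frho(t,Kk)|\le C_1\eps\sum_{\eta\in\ZZ}e^{-\lambda_0\langle k,\eta,Kkt-L\eta\rangle},
\eeq
so that $E(t)$ tends to zero exponentially fast in every $W^{s,q}(\TT)$.
\end{theorem}

For $L\le CK$ this contains the theorem of \cite{GNR}. For small fixed $\eps$ it reaches $L\sim K^2$, for bounded $L$ it allows amplitudes of order $K^2$, and for bounded $K$ it allows any $L$ with $\eps\sim1/L$.

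The lattice $L\ZZ$ plays no role in the damping. For data of period $2\pi/K$ in $x$, set
$$
\|f^0\|_{K,L}=\sum_{k\in\ZZ}\int_\RR e^{\lambda_0(|k|+|\xi|/L)}\sup_{|\zeta|<1}|\Ff^0(Kk,\xi+\zeta)|\,d\xi .
$$

\begin{theorem}\label{theo-general}
Assume \eqref{reg-mu}-\eqref{Penrose}. There are $c_0,C_1>0$, depending only on $\mu$ and $\lambda_0$, such that if $L\|f^0\|_{K,L}\le c_0K^2$, then \eqref{VP} has a unique global analytic solution. It satisfies
$$
|\Frho(t,Kk)|\le C_1\|f^0\|_{K,L}\,e^{-\frac{\lambda_0}{4}|k|(1+Kt/L)},
$$
and $f(t,x+tv,v)$ converges uniformly as $t\to\infty$.
\end{theorem}

Thus the waves may have arbitrary real frequencies of order $L$ in $v$, and their profiles need only be analytic in a strip of width of order $1/L$. Our last result shows that \eqref{threshold} is optimal.

\begin{theorem}\label{theo-sharp}
Assume \eqref{reg-mu}-\eqref{Penrose}. There is $C_2>0$, depending only on $\mu$ and $\lambda_0$, such that the following holds for all $K\in\NN^\star$, $L\ge1$ and $\eps>0$ with
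$$
\eps L\ge C_2K^2 .
$$
\begin{itemize}
\item[(i)] There are $\delta_0>0$, real data $f^0_j\in\cD_0(K,L,\eps)$ and times $t_j\to\infty$ such that the corresponding classical solutions satisfy
$$
\|E_j(t_j)\|_{L^2(\TT)}\ge\delta_0\qquad\text{for all }j.
$$
Each $f^0_j$ is a finite sum of waves with Gaussian envelope, and the $f^0_j$ converge to a datum whose field decays exponentially.
\item[(ii)] If $\mu$ is even, then $\cD(K,L,\eps)$ contains a real stationary solution of \eqref{VP} with $E\not\equiv0$.
\end{itemize}
\end{theorem}

By (i), there is no function tending to zero that bounds $\|E(t)\|_{L^2}$ for all data in $\cD_0(K,L,\eps)$. The theorem of \cite{GNR} does provide such a function, so it is false without a restriction on $L$. When $\mu=(2\pi)^{-1/2}e^{-v^2/2}$ and $L/K^2$ is large, the examples in (i) and (ii) have $\mu+f>0$.

One question is left open. In the class $\cD$, for even $\mu$, part (ii) gives a single solution which is not damped at all. In the smaller class $\cD_0$ we disprove uniform decay, but we do not know whether the field of an individual solution can fail to tend to zero.

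To prove Theorems \ref{theo-echoes} and \ref{theo-general}, we measure the density in $L^1$ in time and the distribution in $L^1$ in frequency. These norms count the total impulse of the echoes, regardless of when they occur. We start from the expansion of \cite{GNR} and use weights that decrease in time, as in \cite{MV,BMM,GNR1}. We also let the solution itself drive the loss of analyticity, a device due to Chemin \cite{Chemin}. Theorem \ref{theo-sharp}(ii) adapts the bifurcation of BGK waves \cite{BGK} from a marginally stable profile, carried out in \cite{Lin}.

For Theorem \ref{theo-sharp}(i), we take two waves of spatial frequency $NK$, with $N$ large. They are below the threshold for their own period, and so they are damped. However, the ripple they leave behind is unstable at the longer period $2\pi/K$. We turn this into a nonlinear instability using approximate solutions of high order, following Grenier \cite{Grenier} (see \cite{HKH} for homogeneous Vlasov equilibria).

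%%%%%%%%%%%%%%%%%%%%
\section{Linear theory}\label{sec-linear}
%%%%%%%%%%%%%%%%%%%%

We use the following result, which is Proposition 2.1 in the arXiv version of \cite{GNR}; see also \cite{GNR1}.

\begin{proposition}\label{prop-green}
Assume \eqref{reg-mu}-\eqref{Penrose}. There are $0<\theta_1\le\theta_0$, $C_G>0$ and functions $G_k$ with $|G_k(t)|\le C_Ge^{-\theta_1|k|t}$ such that, for $k\in\ZZ\setminus\{0\}$, the solution of
$$
y(t)+\int_0^t(t-s)\Fmu(k(t-s))\,y(s)\,ds=S(t)
$$
is $y(t)=S(t)+\int_0^tG_k(t-s)S(s)\,ds$.
\end{proposition}

We set $\lambda_*=\theta_1/4$.

The parameter $K$ can be scaled out. Write $f(t,x,v)=K^2\widetilde f(Kt,Kx,v)$ and $E(t,x)=K\widetilde E(Kt,Kx)$. Then $\widetilde f$ solves \eqref{VP} near the equilibrium $K^{-2}\mu$, and $\cD(K,L,\eps)$ becomes $\cD(1,L,\eps/K^2)$. The new equilibrium satisfies \eqref{reg-mu}-\eqref{Penrose} with the same constants. Its Green function is $K^{-1}G_{Kk}(t/K)$, which obeys the same bound as $G_k$.

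We therefore take $K=1$ from now on. Unless stated otherwise, constants depend only on $\lambda_0$, $C_0$, $\theta_0$, $\kappa_0$, $\theta_1$ and $C_G$.

%%%%%%%%%%%%%%%%%%%%
\section{Construction}
%%%%%%%%%%%%%%%%%%%%

\subsection{Setup}

Let $g(t,x,v)=f(t,x+tv,v)$. Then $\Frho(t,k)=\Fg(t,k,kt)$, and \eqref{VP} reads
\beq\label{eq-g}
\begin{aligned}
\Fg(t,k,\xi)=\Ff^0(k,\xi)&-\int_0^t\frac{\xi-ks}{k}\,\Frho(s,k)\,\Fmu(\xi-ks)\,ds\\
&-\sum_{l\ne0}\int_0^t\frac{\xi-ks}{l}\,\Frho(s,l)\,\Fg(s,k-l,\xi-ls)\,ds,
\end{aligned}
\eeq
where the first integral is omitted if $k=0$. This is the sense in which we solve \eqref{VP}. Note that $\Fg(t,0,0)=0$ for all $t$.

Suppose that the datum is split as $f^0=\sum_{\eta\in\ZZ}f^0_\eta$. We define $g_{\eta,p}$ by induction on $p\ge1$, setting $\Frho_{\eta,p}(t,k)=\Fg_{\eta,p}(t,k,kt)$ for $k\ne0$ and
\beq\label{eq-gp}
\begin{aligned}
\Fg_{\eta,p}(t,k,\xi)&=\mathbf 1_{p=1}\Ff^0_\eta(k,\xi)-\int_0^t\frac{\xi-ks}{k}\,\Frho_{\eta,p}(s,k)\,\Fmu(\xi-ks)\,ds\\
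&\quad-\sum\int_0^t\frac{\xi-ks}{l}\,\Frho_{\eta_1,p_1}(s,l)\,\Fg_{\eta_2,p_2}(s,k-l,\xi-ls)\,ds.
\end{aligned}
\eeq
The sum runs over $l\ne0$, $\eta_1+\eta_2=\eta$ and $p_1+p_2=p$. At $\xi=kt$, this is an equation for $\Frho_{\eta,p}$ of the type solved in Proposition \ref{prop-green}. Formally, $g=\sum g_{\eta,p}$ solves \eqref{eq-g}.

Fix $\theta\ge0$ and $\lambda_1>0$ with $\theta+\lambda_1\le\theta_1/2$. We introduce
$$
r(k,\xi)=1+|k|+\frac{|\xi|}L,\qquad \omega(t)=1+\frac tL,\qquad B_\eta(k,\xi)=e^{\theta|(k,\eta,\xi-L\eta)|},
$$
where $|\cdot|$ is the Euclidean norm. For a function $u\geq 0$ of $\xi$, we write $u^\sharp(\xi)=\sup_{|\zeta|<1}u(\xi+\zeta)$. The size of the datum is measured by
$$
u_0=\sum_\eta B_\eta|\Ff^0_\eta|,\qquad \cN=\sum_k\int_\RR e^{\lambda_1r}u_0^\sharp\,d\xi .
$$

\begin{proposition}\label{prop-main}
There are $c,C>0$, which may also depend on $\lambda_1$ but not on $L$, such that if $L\cN\le c$, then for all $t\ge0$
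\beq\label{est-main}
\sum_k\int_\RR e^{\lambda_1r/4}\Big(\sum_{\eta,p}B_\eta|\Fg_{\eta,p}(t)|\Big)^\sharp d\xi\le C\cN .
\eeq
In particular,
\beq\label{est-point}
\sum_{\eta,p}B_\eta(k,\xi)|\Fg_{\eta,p}(t,k,\xi)|\le C\cN e^{-\lambda_1r(k,\xi)/4}.
\eeq
\end{proposition}

The proof occupies the next three subsections.

\subsection{Majorants and weights}

Fix $P\ge1$, and let
$$
u(t,k,\xi)=\sum_\eta\sum_{p\le P}B_\eta(k,\xi)|\Fg_{\eta,p}(t,k,\xi)|,\qquad \varrho(t,k)=\mathbf 1_{k\ne0}\,u(t,k,kt).
$$
It suffices to obtain bounds that do not depend on $P$. The triangle inequality gives
$$
B_{\eta_1+\eta_2}(k,\xi)\le B_{\eta_1}(l,ls)B_{\eta_2}(k-l,\xi-ls),\qquad B_\eta(k,\xi)\le B_\eta(k,ks)e^{\theta|\xi-ks|}.
$$
Let $M_\theta(\xi)=|\xi|e^{\theta|\xi|}|\Fmu(\xi)|$. Since $|l|\ge1$, we deduce from \eqref{eq-gp} that $u^\sharp\le\bar u$, where
\beq\label{maj-g}
\begin{aligned}
\bar u(t,k,\xi)=u_0^\sharp(k,\xi)&+\int_0^t\varrho(s,k)M_\theta^\sharp(\xi-ks)\,ds\\
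&+\sum_l\int_0^t(1+|\xi-ks|)\,\varrho(s,l)\,u^\sharp(s,k-l,\xi-ls)\,ds .
\end{aligned}
\eeq
In the same way, Proposition \ref{prop-green} gives, for $k\ne0$,
\beq\label{maj-rho}
\varrho(t,k)\le S(t,k)+C_G\int_0^te^{-(\theta_1-\theta)|k|(t-s)}S(s,k)\,ds,
\eeq
with
\beq\label{def-S}
S(t,k)=u_0(k,kt)+\sum_l\int_0^t|k|(t-s)\,\varrho(s,l)\,u(s,k-l,kt-ls)\,ds .
\eeq
We shall use that $r$ is subadditive, that $r(k+k',\xi+\xi')\le r(k,\xi)r(k',\xi')$, and that
\beq\label{loss}
1+|\xi-ks|\le1+|\xi-ls|+|k-l|s\le L\,\omega(s)\,r(k-l,\xi-ls).
\eeq

For fixed $P$, and for all $T<\infty$ and $\lambda<\lambda_1$, we have
\beq\label{finite}
\sum_k\int_\RR e^{\lambda r}\bar u(T)\,d\xi+\sum_k\int_0^Te^{\lambda r(k,kt)}\varrho(t,k)\,dt<\infty .
\eeq
This follows by induction on $P$. Indeed, the bounds on $u^\sharp$ and $\varrho$ remain true when the quadratic terms are formed with the truncations of order $P-1$. In \eqref{def-S} one integrates in $t$ with the change of variable $\xi=kt-ls$. In \eqref{maj-g} the factor \eqref{loss} is absorbed by a slightly larger $\lambda$.

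We now define the weight and the quantities to be estimated:
$$
A(t,k,\xi)=r(k,\xi)\,e^{\lambda(t)r(k,\xi)},\qquad \cG(t)=\sum_k\int_\RR A\,\bar u\,d\xi,
$$
$$
b(t)=\omega(t)\sum_kA(t,k,kt)\varrho(t,k),\qquad \cR(t)=\int_0^tb(s)\,ds .
$$
The radius $\lambda(t)$ is determined by
\beq\label{def-lambda}
\lambda(t)=\frac{\lambda_1}2+\frac{\lambda_1}4\,\omega(t)^{-1/2}-L\cR(t).
\eeq
This is a differential equation for $\lambda$. By \eqref{finite}, $b(t)$ is a Lipschitz function of $\lambda\in[0,3\lambda_1/4]$, with a Lipschitz constant that is locally integrable in $t$. So \eqref{def-lambda} has a decreasing solution, which can be continued as long as $\lambda>\lambda_1/4$. We work on this time interval. For each $t$ the weight $A$ is submultiplicative in $(k,\xi)$.

\subsection{Estimates on $\Fg$}

\begin{lemma}\label{lem-g}
We have $\cG(t)\le C\cN+C\cR(t)$.
\end{lemma}

\begin{proof}
By \eqref{finite}, $\cG$ is absolutely continuous, and
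$$
\cG'=\lambda'\sum_k\int rA\bar u\,d\xi+\sum_k\int A\,\partial_t\bar u\,d\xi .
$$
The first integral in \eqref{maj-g} contributes at most
$$
\sum_kA(t,k,kt)\varrho(t,k)\int_\RR A(t,0,\zeta)M_\theta^\sharp(\zeta)\,d\zeta\le Cb(t),
$$
because $\theta+\lambda_1\le\theta_0/2$. By \eqref{loss}, the second contributes at most $Lb(t)\sum_k\int rA\bar u\,d\xi$. Since $\lambda'\le-Lb$, we obtain $\cG'\le Cb$. Finally, $\cG(0)\le C\cN$ because $\lambda(0)=3\lambda_1/4$.
\end{proof}

\subsection{Estimates on $\Frho$}

\begin{lemma}\label{lem-rho}
We have $\cR(T)\le C\cN+CL\,\cR(T)\sup_{s\le T}\cG(s)$.
\end{lemma}

The proof rests on the following inequality, which says that an echo costs no more than one factor of $L$.

\begin{lemma}\label{lem-echo}
For $k,l\ne0$ and $0\le s\le t$,
$$
(t-s)\,\omega(t)A(t,k,kt)\le CL\,\omega(s)A(s,l,ls)A(s,k-l,kt-ls).
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-rho} using Lemma \ref{lem-echo}]
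For $s\le t$ we have
$$
\omega(t)A(t,k,kt)\le(1+|k|(t-s))^2e^{\lambda_1|k|(t-s)}\,\omega(s)A(s,k,ks).
$$
As $\theta+\lambda_1\le\theta_1/2$, it follows from \eqref{maj-rho} that
$$
\cR(T)\le C\sum_{k\ne0}\int_0^T\omega(t)A(t,k,kt)S(t,k)\,dt .
$$
Since $\omega(t)\le r(k,kt)$, the first term of \eqref{def-S} contributes at most $C\sum_k\int r^2e^{3\lambda_1r/4}u_0\,d\xi\le C\cN$. By Lemma \ref{lem-echo}, the second contributes at most
$$
CL\int_0^T\sum_l\omega(s)A(s,l,ls)\varrho(s,l)\Big[\sum_{k\ne0}\int_s^T(Au)(s,k-l,kt-ls)\,|k|\,dt\Big]ds .
$$
The change of variable $\xi=kt-ls$ shows that the bracket is at most $\cG(s)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-echo}]
Let $h=(t-s)/L=\omega(t)-\omega(s)$, and put
$$
r_0=r(k,kt),\qquad r_1=r(l,ls),\qquad r_2=r(k-l,kt-ls).
$$
Then $|k|\omega(t)\le r_0\le r_1+r_2\le2r_1r_2/\min(r_1,r_2)$. By \eqref{def-lambda},
$$
\lambda(s)-\lambda(t)\ge\frac{\lambda_1}8\,h\,\omega(t)^{-3/2}.
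$$
It therefore suffices to bound
$$
Q=\frac{\omega(t)}{\omega(s)}\,\frac h{\min(r_1,r_2)}\,\exp\Big(-\frac{\lambda_1}8|k|h\,\omega(t)^{-1/2}\Big).
$$

\noindent{\bf Case 1: $|k|h\ge\omega(t)/4$.} Then $Q\le\omega(t)^2e^{-\lambda_1\omega(t)^{1/2}/32}\le C$.

\smallskip
\noindent{\bf Case 2: $|k|h<\omega(t)/4$.} Then $\omega(s)\ge\frac34\omega(t)$ and $h\le\omega(s)\le r_1$. Write $kt-ls=k(t-s)+(k-l)s$. If $k=l$, then $r_2\ge|k|h\ge h$. If $k\ne l$, then
$$
r_2\ge\omega(s)-|k|h\ge\omega(t)/2\ge h .
$$
In both situations $Q\le4/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
The two estimates give $\cR\le C\cN+CL\cR(\cN+\cR)$. Since $\cR$ is continuous and $\cR(0)=0$, we get $\cR\le2C\cN$ when $L\cN$ is small enough. Then $\lambda(t)\ge\lambda_1/3$, so that $\lambda$ is defined for all $t$, and $\cG\le C\cN$. Letting $P\to\infty$ proves \eqref{est-main}. The bound \eqref{est-point} follows because $u(\xi)\le u^\sharp(\xi')$ whenever $|\xi-\xi'|<1$.
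\end{proof}

\subsection{Proof of Theorems \ref{theo-echoes} and \ref{theo-general}}

By \eqref{est-point}, the series $g=\sum g_{\eta,p}$ converges absolutely and defines a global analytic solution of \eqref{eq-g}.

We next prove uniqueness, by an argument that applies equally before rescaling. Let $d$ be the difference of two analytic solutions on $[0,T]$, and let $\|d\|_\lambda=\sup_{k,\xi}e^{\lambda r}|\widehat d|$. There is $\lambda_T>0$ such that, by \eqref{eq-g} and \eqref{loss},
$$
\|d(t)\|_{\lambda'}\le\frac{C_T}{\lambda-\lambda'}\int_0^t\|d(s)\|_\lambda\,ds,\qquad 0<\lambda'<\lambda\le\lambda_T .
$$
Iterating $n$ times gives $\|d(t)\|_{\lambda_T/2}\le C(C_T'nt)^n/n!$. Hence $d=0$ on a time interval of fixed length, and by repetition on $[0,T]$.

For Theorem \ref{theo-general}, take $\theta=0$, $\lambda_1=\lambda_0$, and $f^0_\eta=\mathbf 1_{\eta=0}f^0$. The bound on $\Frho$ is \eqref{est-point} at $\xi=kt$. By \eqref{eq-g}, \eqref{est-main} and \eqref{loss},
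$$
\sum_k\int|\partial_t\Fg|\,d\xi\le C\omega(t)\sum_l|\Frho(t,l)|.
$$
The right side is integrable in time, so $g(t)$ converges uniformly.

For Theorem \ref{theo-echoes}, take $\theta=\lambda_0$, $\lambda_1=\lambda_0/2$, and let $f^0_\eta$ be the part of \eqref{data} with index $\eta$. Then
$$
u_0\le\eps\sum_\eta e^{-\lambda_0|(k,\eta,\xi-L\eta)|},\qquad r(k,\xi)\le1+\sqrt3\,|(k,\eta,\xi-L\eta)| .
$$
Since $\sqrt3<2$, we get $\cN\le C\eps$. Define $f_{k,\eta,p}$ by
$$
\Fg_{\eta,p}(t,k,\xi)=\eps^p\Ff_{k,\eta,p}(t,\xi-L\eta).
$$
These functions do not depend on $\eps$, and \eqref{series} holds. By \eqref{est-point},
$$
\sum_p\eps^p|\Ff_{k,\eta,p}(t,\xi)|\le C\eps\,e^{-\lambda_0\langle k,\eta,\xi\rangle}\qquad\text{for all }\eps\le c_0/L .
$$
This gives \eqref{bd-rho}. Choosing $\eps=c_0/L$ gives \eqref{bd-coef}, the factor $e^{\lambda_0p}$ being absorbed in $C_1^p$. Exponential decay follows from \eqref{bd-rho}, since $|\eta|+|kt-L\eta|\ge|k|t/L$. \qed

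%%%%%%%%%%%%%%%%%%%%
\section{Stationary waves}
%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{theo-sharp}(ii). Here and in the next section,
$$
a(v)=(2\pi)^{-1/2}e^{-v^2/2},\qquad \Fa(\xi)=e^{-\xi^2/2}.
$$
Let $\mu$ be even, and consider the even profiles
$$
\mu_\alpha=\mu+\alpha q,\qquad q(v)=a(v)\big(\cos Lv-e^{-L^2/2}\big).
$$
We have $\widehat q(\xi)=\frac12e^{-(\xi-L)^2/2}(1-e^{-L\xi})^2$. Hence $\widehat q(0)=0$, and $\int_0^\infty\xi\,\widehat q\,d\xi\ge cL$ for all $L\ge1$. Therefore
$$
\Omega(\alpha)=-\int_0^\infty\xi\,\widehat{\mu_\alpha}(\xi)\,d\xi
$$
takes every value in $[1/4,4]$ as $\alpha$ ranges over a compact interval $I\subset[-C/L,C/L]$. We fix $I$ so that $\Omega(I)=[1/4,4]$, and write $C_L$ for constants that may depend on $L$.

Let $\cT=v^{-1}\partial_v$, which acts on even functions. By induction on $n\ge1$,
$$
\widehat{\cT^n\mu_\alpha}(\xi)=\frac{(-1)^n}{(n-1)!}\int_{|\xi|}^\infty\Big(\frac{\zeta^2-\xi^2}2\Big)^{n-1}\zeta\,\widehat{\mu_\alpha}(\zeta)\,d\zeta .
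$$
Since $|\widehat{\mu_\alpha}(\zeta)|\le C_Le^{-\theta_0|\zeta|}$, it follows that
\beq\label{bd-T}
|\widehat{\cT^n\mu_\alpha}(\xi)|\le C_L^n\,n!\,e^{-\theta_0|\xi|/2}.
\eeq
So for small $\phi$ we can define
$$
\Psi(\phi,v)=\sum_{n\ge0}\frac{\phi^n}{n!}\cT^n\mu_\alpha(v)=\mu_\alpha\big(\sqrt{v^2+2\phi}\big),
$$
and $\partial_v\Psi=v\partial_\phi\Psi$. The function
$$
R(\phi)=\int_\RR(\Psi(\phi,v)-\mu(v))\,dv=\sum_{n\ge1}\frac{\phi^n}{n!}\widehat{\cT^n\mu_\alpha}(0)
$$
is analytic near $0$, with $R(0)=0$ and $R'(0)=\Omega(\alpha)>0$.

For small $s>0$, the solution of
$$
\phi''=-R(\phi),\qquad \phi(0)=s,\qquad \phi'(0)=0
$$
is periodic. Its minimal period is continuous in $\alpha$, and it tends to $2\pi\Omega(\alpha)^{-1/2}$ as $s\to0$, uniformly on $I$. By the intermediate value theorem, for each small $s$ there is $\alpha\in I$ for which the period is $2\pi$. Then
$$
f=\Psi(\phi(x),v)-\mu(v),\qquad E=-\phi'(x)\not\equiv0
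$$
is a stationary solution of \eqref{VP}. It is neutral because $\int_\TT R(\phi)\,dx=-\int_\TT\phi''dx=0$.

It remains to check that $f\in\cD(1,L,\eps)$. Solving the same differential equation for complex $x$, we see that for small $s$ the function $\phi$ is analytic and bounded by $C_Ls$ in the strip $|\Im x|\le\theta_0/2$. By \eqref{bd-T},
$$
f=\alpha q+f^\flat,\qquad |\widehat{f^\flat}(k,\xi)|\le C_Ls\,e^{-\theta_0(|k|+|\xi|)/2}.
$$
The term $\alpha q$ is a sum of three Gaussian waves, with $k=0$ and $\eta=0,\pm1$, of amplitude at most $C/L$. We assign $f^\flat$ to the index $\eta=0$. As $2\lambda_0\le\theta_0/2$, the bound \eqref{data} holds when $\eps\ge C_2/L$ and $s$ is small. \qed

%%%%%%%%%%%%%%%%%%%%
\section{Late return of the electric field}
%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{theo-sharp}(i). All the functions $\mu+f^0$ that occur are smooth and are $O(\langle v\rangle^{-2})$ together with all their derivatives. For such data, \eqref{VP} has a unique global classical solution, and $\mu+f$ is constant along characteristics. This is the classical one-dimensional theory, which rests on the bound $|E|\le\|\mu+f^0\|_{L^1}$.

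When Theorem \ref{theo-echoes} applies to such a datum, it yields the same solution. Indeed, the terms in \eqref{eq-gp} are then continuous in $(t,\xi)$, so that their sum is a classical solution.

\subsection{A damped solution with an unstable limit}

For an integer $N\ge2$ and a number $M>0$, let $f^*$ be the solution with datum
\beq\label{datum-star}
f^{*0}=2\alpha\,a(v)\big[\cos Nx+\cos(Nx-Lv)\big],\qquad\alpha=\frac{MN}L .
\eeq
We write $g^*$ and $E^*$ for its profile and its field.

\begin{proposition}\label{prop-star}
There are $M\le C$, $2\le N\le C$ and $L_0\le C$ such that the following holds for $L\ge L_0$. The field $E^*$ decays exponentially in every $C^m(\TT)$, and
\beq\label{twist}
\int_0^\infty t\,\|\partial_xE^*(t)\|_{L^\infty}\,dt\le\frac14 .
\eeq
Moreover, let $\Fmu_\infty=\Fmu+\lim_{t\to\infty}\Fg^*(t,0,\cdot)$ and
$$
D_l(z)=1+\int_0^\infty e^{-zt}\,t\,\Fmu_\infty(lt)\,dt .
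$$
Then $D_1$ has a zero $z_*$ with $\Re z_*>0$.
\end{proposition}

\begin{proof}
Let $d_0=1+\int_0^\infty t\Fmu(t)\,dt$, so that $\kappa_0\le|d_0|\le C$. We fix $M$ by
$$
\pi M^2=e^2|d_0| .
$$
In the rest of this proof, the constants do not depend on $N$ or $L$.

The datum belongs to $\cD_0(N,L,C\alpha)$, and $\alpha L/N^2=M/N$. So Theorem \ref{theo-echoes} applies, with $N$ in place of $K$, when $N$ is large. By \eqref{bd-rho}, $E^*$ decays exponentially and the left side of \eqref{twist} is at most $C\alpha L/N^2\le C/N$.

Write $\Fmu_\infty-\Fmu=\sum_p\nu_p$, where $\nu_p(\xi)$ is the term of degree $p$ in the datum. Then $\nu_1=0$, and by \eqref{bd-coef}
\beq\label{nu3}
\sum_{p\ge3}\int_\RR|\xi\nu_p(\xi)|\,d\xi\le\sum_{p\ge3}L(C\alpha)^p\Big(\frac L{N^2}\Big)^{p-1}\le\frac CN .
\eeq
Let $g_1,\rho_1$ be the terms of degree one. By \eqref{eq-gp},
\beq\label{nu2}
\nu_2(\xi)=-\sum_{l=\pm N}\frac\xi l\int_0^\infty\Frho_1(t,l)\,\Fg_1(t,-l,\xi-lt)\,dt .
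\eeq
We have $\Ff^{*0}(\pm N,\xi)=\alpha[\Fa(\xi)+\Fa(\xi\pm L)]$. Let $\ell(\xi)=(1+|\xi|/L)^2$, which is submultiplicative. Then $\int\ell\,|\Ff^{*0}(l,\xi)|\,d\xi\le C\alpha$ for $l=\pm N$, and Proposition \ref{prop-green} and \eqref{eq-gp} give
$$
\int_0^\infty\ell(lt)\,|\Frho_1(t,l)-\Ff^{*0}(l,lt)|\,dt+\sup_t\int_\RR\ell(\xi)\,|\Fg_1(t,l,\xi)-\Ff^{*0}(l,\xi)|\,d\xi\le\frac{C\alpha}{N^2}.
$$
Also, $\xi^2\le L^2\ell(lt)\ell(\xi-lt)$. So if we replace $\Frho_1(t,l)$ by $\Ff^{*0}(l,lt)$ and $g_1$ by $f^{*0}$ in \eqref{nu2}, then $\xi\nu_2$ changes in $L^1$ by at most $CL^2\alpha^2/N^3\le C/N$. With $u=Nt$, the new value of $\xi\nu_2(\xi)$ is
$$
-M^2\frac{\xi^2}{L^2}\sum_\pm\pm\int_0^\infty\big[\Fa(u)+\Fa(u+L)\big]\big[\Fa(\xi\mp u)+\Fa(\xi\mp u\mp L)\big]\,du .
$$
In $L^1(\xi>0)$, all these terms are $O(1/L)$, except the one containing $\Fa(u)\Fa(\xi-u-L)$. This term is concentrated at $\xi=L+O(1)$, and $\int_0^\infty\Fa\cdot\int_\RR\Fa=\pi$. Together with \eqref{nu3}, this yields
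$$
D_1(z/L)=d_0-\pi M^2e^{-z}+O\Big(\frac1N+\frac1L\Big)\qquad\text{for }\Re z\ge0,\ |z|\le7 .
$$
The main term equals $d_0(1-e^{z_0-z})$, where $z_0=2-i\arg d_0$ and $|\arg d_0|\le\pi$. On the circle $|z-z_0|=1$, its modulus is at least $c\kappa_0$. For large $N$ and $L$, Rouch\'e's theorem gives a zero inside this circle.
\end{proof}

The solution $f^*$ is now fixed. Until the last paragraph of the proof, constants may depend on it.

\subsection{Linearization along the characteristics}

We label the characteristics of $E^*$ by their asymptotes, as in \cite{CM}:
$$
X^*(t)=y+tw+\chi(t),\qquad\chi(t)=\int_t^\infty(s-t)E^*(s,y+sw+\chi(s))\,ds .
$$
By \eqref{twist}, this equation is solved by a contraction, and $|\partial_y\chi|\le1/3$. The functions $\chi,\dot\chi$ and all their derivatives in $(y,w)$ are $O(e^{-ct})$. Every characteristic has exactly one asymptote, and $(y,w)\mapsto(X^*(t),\dot X^*(t))$ is an area-preserving diffeomorphism of $\TT\times\RR$.

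We shall use the data $f^{*0}+\gamma h^0$, where $\gamma$ is small and
\beq\label{h0}
h^0=a(v)\cos(k_0x+\xi_0v+\psi_0),\qquad k_0\in\ZZ\setminus\{0\}.
\eeq
Let $F(y,w)$ and $H(y,w)$ be the values of $\mu+f^{*0}$ and $h^0$ at the point $(X^*(0),\dot X^*(0))$. These functions and all their derivatives are $O(\langle w\rangle^{-2})$. The function $F$ has period $2\pi/N$ in $y$. It is the limit of $\mu+g^*(t)$, so that $\widehat F(0,\cdot)=\Fmu_\infty$.

Let $W$ be the periodic function equal to $\frac12-\frac x{2\pi}$ on $(0,2\pi)$. The field generated by a weight $F$ placed at the positions $X$ is
$$
\cE[F,X](x)=\iint W(x-X(y,w))F(y,w)\,dy\,dw .
$$
Its Fourier coefficients are $\frac1{2\pi ik}\iint Fe^{-ikX}dy\,dw$ for $k\ne0$, and its mean is zero. The solution with datum $f^{*0}+\gamma h^0$ is described by
\beq\label{lagr}
\ddot X=E(t,X),\qquad E=\cE[F+\gamma H,X],\qquad(X,\dot X)(0)=(X^*,\dot X^*)(0).
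\eeq
For functions of $(y,w)$, set $\|Z\|_m=\sup_w\|Z(\cdot,w)\|_{C^m(\TT)}$. Suppose that $y\mapsto X(y,w)$ is a diffeomorphism of $\TT$ with $\partial_yX\ge1/2$ and $\|\partial_yX\|_m\le C$. Then the change of variable $x=X(y,w)$ gives
\beq\label{push}
\|\cE[FZ,X]\|_{C^{m+1}}+\|\cE[HZ,X]\|_{C^{m+1}}\le C_m\|Z\|_m .
\eeq
This applies to $X=X^*(t)$, uniformly in $t$.

Along a characteristic, let $J(t,s)$ be the derivative of $X^*(t)$ with respect to $\dot X^*(s)$ at fixed $X^*(s)$. It solves
$$
\partial_t^2J=\partial_xE^*(t,X^*(t))\,J,\qquad J(s,s)=0,\qquad\partial_tJ(s,s)=1 .
$$
Differentiating \eqref{lagr} in $\gamma$ at $\gamma=0$, we find that the first variation $E_1$ of the field solves
\beq\label{lin}
E_1=\cK E_1+\cE[H,X^*],
\eeq
where
$$
\cK E(t)=-\partial_x\cE\Big[F\int_0^tJ(t,s)E(s,X^*(s))\,ds,\ X^*(t)\Big].
$$
Thus $\widehat{\cK E}(t,k)=-\sum_l\int_0^t\cK_{kl}(t,s)\FE(s,l)\,ds$ for $k\ne0$, with
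\beq\label{def-Kkl}
\cK_{kl}(t,s)=\frac1{2\pi}\iint F\,J(t,s)\,e^{ilX^*(s)-ikX^*(t)}\,dy\,dw .
\eeq
We compute this kernel by straightening the characteristics; compare \cite{HKNR}.

\begin{lemma}\label{lem-kernel}
For $0\le s<t$ we have $\cK_{kl}(t,s)=(t-s)\widehat\Gamma_{s,t}(k-l,kt-ls)$, where $\widehat\Gamma_{s,t}(j,\cdot)=0$ unless $j\in N\ZZ$. Moreover, for every $m$,
$$
|\widehat F(j,\xi)|+e^{cs}\,|\widehat\Gamma_{s,t}(j,\xi)-\widehat F(j,\xi)|\le C_m\langle j,\xi\rangle^{-m}.
$$
\end{lemma}

\begin{proof}
Define $(y',w')$ by $X^*(s)=y'+sw'$ and $X^*(t)=y'+tw'$, that is,
$$
w'=w+\frac{\chi(t)-\chi(s)}{t-s},\qquad y'=y+\chi(s)-s(w'-w).
$$
This map differs from the identity by $O(e^{-cs})$ in every $C^m$, and it commutes with the translation of $y$ by $2\pi/N$. Its Jacobian is $J(t,s)/(t-s)$. This lies in $[2/3,4/3]$, by \eqref{twist} and the equation
$$
J(t,s)=t-s+\int_s^t(t-\tau)\,\partial_xE^*(\tau,X^*(\tau))\,J(\tau,s)\,d\tau .
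$$
Being a proper local diffeomorphism of $\RR^2$, the map is a diffeomorphism. Its inverse also differs from the identity by $O(e^{-cs})$ in every $C^m$. Set $\Gamma_{s,t}(y',w')=F(y,w)$ and change variables in \eqref{def-Kkl}. The bounds follow by integration by parts.
\end{proof}

\subsection{Linear growth}

\begin{lemma}\label{lem-growth}
There are $\sigma>0$ and $h^0$ of the form \eqref{h0} such that the solution of \eqref{lin} satisfies $\sup_{t\ge0}e^{-\sigma t}\|E_1(t)\|_{L^2}=\infty$.
\end{lemma}

\begin{proof}
The functions $D_l$ have countably many zeros in the right half plane. We can therefore choose $\beta\in(0,\Re z_*)$ such that none of them vanishes on the line $\Re z=\beta$. Let $\Lambda=1+N\ZZ$, which does not contain $0$.

\smallskip
\noindent{\bf Step 1: a decaying solution of the adjoint equation.} We construct a nonzero solution of
\beq\label{adjoint}
\varphi_l(s)+\sum_{k\in\Lambda}\int_s^\infty\cK_{kl}(t,s)\varphi_k(t)\,dt=0,\qquad l\in\Lambda,\quad s\ge0,
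\eeq
for which the norm $\sup_{s,l}e^{\beta s}\langle l\rangle^2|\varphi_l(s)|$ is finite. We first work with this norm on $s\ge t_0$, with $t_0$ large. Write \eqref{adjoint} as $(\cL+\cL')\varphi=0$, where
$$
(\cL\varphi)_l(s)=\varphi_l(s)+\int_0^\infty\tau\,\Fmu_\infty(l\tau)\,\varphi_l(s+\tau)\,d\tau .
$$

After conjugation by $e^{\beta s}$, the $l$-th component of $\cL$ is the identity plus a convolution. The kernel has $L^1$ norm $O(l^{-2})$, and the symbol is $D_l$ on the line $\Re z=\beta$. By Wiener's lemma, these operators are invertible on $L^\infty(\RR)$, and the inverses are bounded uniformly in $l$. Since $(\cL\varphi)(s)$ involves only later times, extension by zero followed by restriction gives a right inverse $\cL^\dagger$ of $\cL$ on $[t_0,\infty)$. Its norm is bounded independently of $t_0$.

Next, $\|\cL'\|\le C/t_0$. For the terms with $k=l$, this follows from the factor $e^{-cs}$ in Lemma \ref{lem-kernel}. For $j=k-l\ne0$, we use $\langle l\rangle^2\le2\langle k\rangle^2\langle j\rangle^2$, the bound $|\widehat\Gamma_{s,t}(j,\xi)|\le C\langle j\rangle^{-4}\langle\xi\rangle^{-2}$, and
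$$
\int_0^\infty\tau e^{-\beta\tau}\langle k\tau+js\rangle^{-2}\,d\tau\le\frac Cs .
$$
To check the last inequality, note that $|k\tau+js|\ge s/2$ where $|k|\tau\le s/2$. Elsewhere $\tau e^{-\beta\tau}\le C/\tau\le C|k|/s$, while $\int_\RR\langle k\tau+js\rangle^{-2}d\tau=\pi/|k|$.

The function $\varphi^0_l(s)=\mathbf 1_{l=1}e^{-z_*s}$ has finite norm and satisfies $\cL\varphi^0=0$. For large $t_0$, the function $\varphi=(I+\cL^\dagger\cL')^{-1}\varphi^0$ is therefore a nonzero solution on $[t_0,\infty)$. It extends to $[0,t_0]$, where \eqref{adjoint} is a backward Volterra equation with a bounded kernel.

\smallskip
\noindent{\bf Step 2: its integrals along the characteristics are not all zero.} Set
$$
\varphi(t,x)=\sum_{k\in\Lambda}\varphi_k(t)e^{-ikx},\qquad U(y,w)=\sum_{k\in\Lambda}\int_0^\infty\frac{\varphi_k(t)}{ik}e^{-ikX^*(t)}\,dt .
$$
Suppose that $U\equiv0$. Differentiating with respect to $\dot X^*(s)$ at fixed $X^*(s)$, we get
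$$
\int_0^\infty J(t,s)\varphi(t,X^*(t))\,dt=0
$$
for every $s$ and every characteristic. By \eqref{def-Kkl}, equation \eqref{adjoint} then becomes
$$
\varphi_l(s)=\frac1{2\pi}\iint F\,e^{ilX^*(s)}\int_0^sJ(t,s)\varphi(t,X^*(t))\,dt\,dy\,dw .
$$
Recall that $2/3\le\partial_yX^*\le4/3$. Bessel's inequality gives $\|\varphi(s)\|_{L^2}\le C_T\int_0^s\|\varphi(t)\|_{L^2}dt$ on each interval $[0,T]$. Hence $\varphi=0$, a contradiction.

\smallskip
\noindent{\bf Step 3: choice of $h^0$.} View $U$ as a function of the initial point $(x,v)$ of the characteristic. It is bounded and continuous, and
$$
U(x+2\pi/N,v)=e^{-2\pi i/N}U(x,v).
$$
So its average in $x$ vanishes. As $aU$ is integrable and nonzero, there are $k_0\ne0$ and $\xi_0$ with $\iint aUe^{ik_0x+i\xi_0v}dxdv\ne0$. Taking for $h^0$ the real or the imaginary part of $ae^{ik_0x+i\xi_0v}$, we obtain $\iint HU\,dy\,dw\ne0$.

Let $\sigma=\beta/2$, and suppose that $\|E_1(t)\|_{L^2}\le Ce^{\sigma t}$. Multiply the $k$-th Fourier coefficient of \eqref{lin} by $\varphi_k$, integrate in $t$, and sum over $k\in\Lambda$. All the sums and integrals converge absolutely. By \eqref{adjoint}, the contribution of $E_1-\cK E_1$ is zero. The contribution of $\cE[H,X^*]$ is $\frac1{2\pi}\iint HU\,dy\,dw\ne0$, which is a contradiction.
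\end{proof}

\subsection{Nonlinear growth}

Fix $h^0$ and $\sigma$ as in Lemma \ref{lem-growth}. We expand \eqref{lagr} formally, writing $X=X^*+\sum_{n\ge1}\gamma^nZ_n$ and $E=E^*+\sum_{n\ge1}\gamma^nE_n$. This gives $Z_n(0)=\dot Z_n(0)=0$ and
\beq\label{hier}
\ddot Z_n-\partial_xE^*(t,X^*)Z_n=E_n(t,X^*)+Q_n,\qquad E_n=-\partial_x\cE[FZ_n,X^*]+R_n .
\eeq
The terms $Q_n$ and $R_n$ involve only indices smaller than $n$. With $E_0=E^*$, the function $Q_n$ is a linear combination of the products
$$
\partial_x^jE_i(t,X^*)Z_{n_1}\cdots Z_{n_j},\qquad i+n_1+\dots+n_j=n .
$$
The function $R_n$ is a linear combination of the terms
$$
\partial_x^j\cE[FZ_{n_1}\cdots Z_{n_j},X^*],\qquad n_1+\dots+n_j=n,\quad j\ge2,
$$
and of the same terms with $H$ in place of $F$, with $n_1+\dots+n_j=n-1$ and $j\ge0$. Eliminating $Z_n$, we get
\beq\label{eq-En}
E_n=\cK E_n+S_n,\qquad S_n=R_n-\partial_x\cE\Big[F\int_0^tJ(t,s)Q_n(s)\,ds,\ X^*(t)\Big].
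\eeq
By Lemma \ref{lem-kernel}, these Volterra equations determine successively smooth real functions $E_n$ and $Z_n$ for all $t\ge0$.

Let $n_0$ be an integer, to be chosen below. The nondecreasing function
$$
\cA(T)=\max_{1\le n\le n_0}\ \max_{t\le T}\ e^{-\sigma t}\|E_n(t)\|_{L^2}^{1/n}
$$
is unbounded, by Lemma \ref{lem-growth}. So there are arbitrarily large $T$ such that $\cA:=\cA(T)\ge1$ and
\beq\label{record}
\|E_n(T)\|_{L^2}=(\cA e^{\sigma T})^n\qquad\text{for some }1\le n\le n_0 .
\eeq
We consider only such times. The constants below do not depend on $T$.

\begin{lemma}\label{lem-En}
For $1\le n\le n_0$, $m\ge0$ and $t\le T$,
$$
\|E_n(t)\|_{C^m}+\|Z_n(t)\|_m\le C_m(\cA e^{\sigma t})^n .
$$
\end{lemma}

\begin{proof}
We first record two linear estimates. Let $Z$ solve $\ddot Z=\partial_xE^*(t,X^*)Z+Y$ with zero initial data. Then
$$
\|Z(t)\|_m\le\int_0^t(t-s)\big(C_me^{-cs}\|Z(s)\|_m+\|Y(s)\|_m\big)\,ds .
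$$
As $(t-s)e^{-n\sigma(t-s)}$ is bounded, Gronwall's lemma gives
\beq\label{ode}
\sup_{t\le T}e^{-n\sigma t}\|Z(t)\|_m\le C_m\sup_{t\le T}e^{-n\sigma t}\|Y(t)\|_m .
\eeq
Next, for fields of zero mean, let $|E|_m=\sup_{t\le T,\,k}e^{-n\sigma t}\langle k\rangle^m|\FE(t,k)|$. By Lemma \ref{lem-kernel} and the identity $\int_\RR\langle kt-ls\rangle^{-2}ds=\pi/|l|$,
$$
e^{-n\sigma t}|\widehat{\cK E}(t,k)|\le C_m|E|_m\sum_{l\ne0}\langle k-l\rangle^{-m-3}\langle l\rangle^{-m-1}.
$$
Hence $\cK$ gains a derivative:
\beq\label{smoothing}
|\cK E|_{m+1}\le C_m|E|_m .
\eeq

We now argue by induction on $n$. The induction hypothesis, \eqref{push} and the inequality $\cA e^{\sigma t}\ge1$ show that $\|Q_n\|_m$ and $\|R_n\|_{C^m}$ are bounded by $C_m(\cA e^{\sigma t})^n$ for all $m$. By \eqref{ode} and \eqref{push}, so is $\|S_n\|_{C^m}$. The definition of $\cA$ gives $|E_n|_0\le\cA^n$. Then \eqref{eq-En} and \eqref{smoothing} yield $|E_n|_m\le C_m\cA^n$ for all $m$. The bound on $Z_n$ follows from \eqref{hier} and \eqref{ode}.
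\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-sharp}(i)]
Let $0<\delta<1$, and take $|\gamma|\le\delta/(\cA e^{\sigma T})$, $\gamma\neq 0$. Then $\vartheta(t)=|\gamma|\cA e^{\sigma t}\le\delta$ on $[0,T]$. Define
$$
X_a=X^*+\sum_{n=1}^{n_0}\gamma^nZ_n,\qquad E_a=E^*+\sum_{n=1}^{n_0}\gamma^nE_n .
$$
If $\delta$ is small, depending on $n_0$, Lemma \ref{lem-En} gives $\partial_yX_a\ge1/2$ and $|\partial_xE_a|\le1+\sup|\partial_xE^*|$.

By \eqref{hier}, $\ddot X_a$ and $E_a$ are the Taylor polynomials of order $n_0$ in $\gamma$ of $E_a(t,X_a)$ and $\cE[F+\gamma H,X_a]$. By Lemma \ref{lem-En} and \eqref{push}, the derivatives of order $n_0+1$ of these two functions in $\gamma$ are bounded by $C(\cA e^{\sigma t})^{n_0+1}$. Therefore
\beq\label{residual}
|\ddot X_a-E_a(t,X_a)|+\|E_a-\cE[F+\gamma H,X_a]\|_{L^\infty}\le C\vartheta(t)^{n_0+1}.
\eeq

We compare with the exact solution $(X,E)$ of \eqref{lagr} by a weak-strong estimate of the type used in \cite{Hauray}. Let $d(t)=\sup_{y,w}|X-X_a|$. We have
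$$
|W(x-X)-W(x-X_a)|\le\frac d{2\pi}+\mathbf 1_{\operatorname{dist}(x,X_a)\le d}.
$$
For each $w$, the last condition holds on a set of $y$ of measure at most $4d$. Hence
\beq\label{diff-E}
\|E-E_a\|_{L^\infty}\le C_*d+C\vartheta^{n_0+1},
\eeq
and consequently
$$
d(t)\le\int_0^t(t-s)\big(C_*d(s)+C\vartheta(s)^{n_0+1}\big)\,ds .
$$
Here $C_*$ depends only on $F$, $H$ and $E^*$, and not on $n_0$. We choose $n_0$ so that $(n_0+1)^2\sigma^2\ge2C_*$. Dividing the last inequality by $\vartheta(t)^{n_0+1}$ and taking the supremum, we get $d\le C\vartheta^{n_0+1}$ on $[0,T]$. By \eqref{diff-E},
$$
\|E(T)-E_a(T)\|_{L^2}\le C\delta^{n_0+1}.
$$

On the other hand, $E_a(T)-E^*(T)$ is a polynomial of degree at most $n_0$ in the variable $\gamma\cA e^{\sigma T}/\delta\in[-1,1]$. By \eqref{record}, one of its coefficients has $L^2$ norm at least $\delta^{n_0}$. By Lagrange interpolation, there is an admissible $\gamma$ with
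$$
\|E_a(T)-E^*(T)\|_{L^2}\ge c\,\delta^{n_0},
$$
where $c$ depends only on $n_0$. We now fix $\delta$ so small that $C\delta\le c/2$. Since $E^*(T)\to0$, we obtain a sequence $T=t_j\to\infty$ and numbers $|\gamma_j|\le e^{-\sigma t_j}$ for which the solutions with data $f^0_j=f^{*0}+\gamma_jh^0$ have fields of $L^2$ norm at least $\delta_0=c\,\delta^{n_0}/4$ at time $t_j$.

It remains to check that the data are admissible. Given any $L\ge1$, we carry out the construction with $\lceil L_0\rceil L$ in place of $L$. The datum \eqref{datum-star} then consists of four Gaussian waves, with $|k|=N$ and $|\eta|\le\lceil L_0\rceil$, of amplitude at most $MN/L$. So it belongs to $\cD_0(1,L,C_2/(2L))$, with $C_2$ depending only on the constants listed in Section \ref{sec-linear}. The term $\gamma_jh^0$ consists of two waves with $k=\pm k_0\ne0$, $\eta=0$ and profiles proportional to $a(v)e^{\pm i\xi_0v}$. Since $\gamma_j\to0$, it belongs to the same class for large $j$. Thus $f^0_j\in\cD_0(1,L,\eps)$ for large $j$ whenever $\eps L\ge C_2$. Undoing the scaling of Section \ref{sec-linear} completes the proof.
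\end{proof}

\end{document}
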